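# A direct proof of $\mathcal Z$-stability for graph $C^*$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faurot characterised $\mathcal Z$-stability of $C^*(E)$ for countable row-finite graphs $E$, assuming that $E$ has no cycles or that $C^*(E)$ has finitely many ideals. We give one short proof that covers both cases, and indeed all countable row-finite graphs. The required central sequences are given by two explicit formulas. The proof does not use nuclear dimension, Kirchberg's absorption theorem, permanence of $\mathcal Z$-stability under extensions, or the ideal theory of graph algebras.

## 1. Introduction

Let $E=(E^0,E^1,r,s)$ be a countable graph that is *row-finite*: each $r^{-1}(v)$ is finite. The algebra $C^*(E)$ is universal for orthogonal projections $p_v$ and partial isometries $s_e$ with
$$s_e^*s_e=p_{s(e)},\qquad p_v=\sum_{r(e)=v}s_es_e^*\quad\text{if } r^{-1}(v)\ne\emptyset .$$
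A vertex with $r^{-1}(v)=\emptyset$ is a *source*.

A path $\mu=\mu_1\mu_2\cdots$ satisfies $s(\mu_i)=r(\mu_{i+1})$, and vertices are paths of length zero. We read paths from left to right, so a *prefix* of $\mu$ has range $r(\mu)$. For finite $\mu$ put $s_\mu=s_{\mu_1}s_{\mu_2}\cdots$ and $p_\mu=s_\mu s_\mu^*$. The projections $p_\mu$ commute, and $p_\mu\sim p_{s(\mu)}$. Finite paths $\mu,\nu$ are *incomparable* if neither is a prefix of the other, and then $s_\mu^*s_\nu=0$.

A *return path* at $v$ is a closed path of positive length at $v$ that meets $v$ only at its ends. Call $v$ *cyclic* if it has one. A path visits a noncyclic vertex at most once. *Condition (K)* says that every cyclic vertex has two distinct return paths. These are necessarily incomparable.

Let $E^{\le\infty}$ consist of the infinite paths and the finite paths $x$ for which $s(x)$ is a source. A path is *simple* if it repeats no vertex. A *distinct detour* for $x$ is a finite path that has both ends on $x$ and uses an edge not in $x$. Following [F], $E$ *has distinct detours* if every simple $x\in E^{\le\infty}$ has one. Paths of length zero show that such a graph has no sources.

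An *elementary subquotient* of a $C^*$-algebra is a quotient of an ideal that is isomorphic to $\mathcal K(\mathcal H)$ for some Hilbert space $\mathcal H\neq0$.

**Theorem.** *For a countable row-finite graph $E$, the following are equivalent.*

1. *$E$ has Condition (K) and distinct detours.*
2. *$C^*(E)$ has no elementary subquotients.*
3. *$C^*(E)\otimes\mathcal Z\cong C^*(E)$.*

*Condition (K) is automatic if $E$ has no cycles or $C^*(E)$ has finitely many ideals.*

By its last sentence, the Theorem contains Faurot's main theorem [F, Theorem A] in full.

### Previous proofs

Faurot treats his two cases in turn. For graphs without cycles, where he notes that the result was known to experts, he reduces to corners using Brown's stable isomorphism theorem and permanence of $\mathcal Z$-stability under extensions and limits [TW07]. He then builds approximately central copies of $M_2\oplus M_3$ and applies the Robert–Tikuisis theorem on algebras of finite nuclear dimension [RT]. (For this last step one could use [TW08, Theorem 2.3] instead.) For finitely many ideals he takes a composition series and combines the first case with four further results:

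- the description of the ideals and quotients of $C^*(E)$;
- the dichotomy that a simple graph algebra is AF or purely infinite;
- Kirchberg's $\mathcal O_\infty$-absorption theorem [KP];
- the Toms–Winter extension theorem [TW07, Theorem 4.3].

He proves (1)$\Leftrightarrow$(2) in general and conjectures the full Theorem.

A preprint of September 2026 [O] states a much more general result: for separable nuclear $C^*$-algebras without elementary subquotients, finite nuclear dimension is equivalent to $\mathcal Z$-stability. Condition (K) gives nuclear dimension at most two by Faurot–Schafhauser [FS], and at most one by Evington–Faurot–Schafhauser [EFS]. Together with [F], these results imply the Theorem, so I claim no priority for its statement.

### What is new

The contribution is the proof, which to my knowledge is new. A single construction, formulas (4.2) and (4.4), replaces both of Faurot's cases and the structure theorems above. Apart from basic facts about comparison, (1)$\Rightarrow$(3) quotes only the standard way of recognising $\mathcal Z$-stability from dimension drop relations. The implication (2)$\Rightarrow$(1) comes from one rank-one projection. No result of [F] is used.

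The idea is as follows. Fix a finite set $V$ of vertices. If a path leaves $V$ early, we divide the projection at the vertex where it leaves. If it stays in $V$ for a long time, almost all its steps are at cyclic vertices. We insert a long closed path at each such step and average over the steps. Prepending an edge hardly changes either operation, so both are approximately central.

Several ingredients are old. The shift $\Phi$ below and the use of non-overlapping words go back to Cuntz and Cuntz–Krieger [C, CK]. Slowly varying cutoffs and normalised sums of orthogonal translates are familiar from quasicentral approximate units and Rokhlin-type arguments. Representations on paths are standard. For graphs without cycles, Faurot also uses a König-type argument, and our elements $Y_j$ are a variant of his commuting matrix units.

## 2. Recognising $\mathcal Z$-stability

We write $\precsim$ for Cuntz subequivalence, which on projections is Murray–von Neumann subequivalence. We use these basic facts about positive elements [KR, §2]:

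- $a\le b$ implies $a\precsim b$, and $x^*x\precsim xx^*$ for every $x$.
- If $a\precsim b$, $a'\precsim b'$ and $bb'=0$, then $a+a'\precsim b+b'$.
- If $a\precsim b$ and $\delta>0$, then $(a-\delta)_+\precsim(b-\varepsilon)_+$ for some $\varepsilon>0$.

For a separable $C^*$-algebra $A$ with multiplier algebra $M(A)$, put
$$F=\big(\ell^\infty(M(A))/c_0(M(A))\big)\cap A'.$$
We quote two results about the dimension drop algebras $Z_{p,q}$.

**(RW)** [RW, Proposition 5.1, (ii)$\Rightarrow$(iv)]. Suppose a unital $C^*$-algebra contains pairwise orthogonal, pairwise equivalent positive elements $b_1,\dots,b_n$ with $1-\sum_j b_j\precsim(b_1-\varepsilon)_+$ for some $\varepsilon>0$. Then it receives a unital $*$-homomorphism from $Z_{n,n+1}$. Here *equivalent* means of the form $x^*x$ and $xx^*$. As stated in [RW], this implication needs no stable rank hypothesis.

**(TW)** [TW08, Proposition 2.2]. If $F$ receives a unital $*$-homomorphism from $Z_{n,n+1}$ for every $n\ge2$, then $A\cong A\otimes\mathcal Z$. To obtain this form, recall that $\mathcal Z$ is the closure of an increasing union of algebras $Z_{p,q}$ with $p,q$ coprime [JS]. Each embeds unitally in $Z_{n,n+1}$ once $n$ is chosen with $p\mid n$ and $q\mid n+1$.

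**Lemma 1.** *Let $A$ be separable. Suppose that for every $n\ge2$ there are contractions $Y_0,\dots,Y_n,T_1,\dots,T_n\in F$ such that*

- **(a)** *$X^*X'=0$ for any two different entries $X,X'$ of this list;*
- **(b)** *$Y_0^*Y_0\le Y_1^*Y_1=\dots=Y_n^*Y_n$ and $T_1^*T_1=\dots=T_n^*T_n$;*
- **(c)** *$\sum_{j=0}^nY_jY_j^*+T_1^*T_1\ge1$.*

*Then $A\cong A\otimes\mathcal Z$.*

*Proof.* The elements $h_j=Y_jY_j^*+T_jT_j^*$, for $1\le j\le n$, are orthogonal positive contractions. Their sum $h$ satisfies
$$0\le1-h\le Y_0Y_0^*+T_1^*T_1\precsim Y_1Y_1^*+T_1T_1^*=h_1 .$$
Put $b_j=g(h_j)$, where $g(t)=\min(2t,1)$. For some $\varepsilon>0$,
$$1-\sum_j b_j=2\big((1-h)-\tfrac12\big)_+\precsim(h_1-\varepsilon)_+\le(b_1-\varepsilon)_+ .$$
The element $d=Y_jY_k^*+T_jT_k^*$ has $d^*d=h_k^2$ and $dd^*=h_j^2$. If $d=Uh_k$ is its polar decomposition, then $Ub_k^{1/2}\in F$ implements an equivalence between $b_k$ and $b_j$. Apply (RW) and (TW). $\square$

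## 3. Dividing a vertex projection

From now on $A=C^*(E)$. In this section and the next, assume (1) and fix $n\ge2$.

Call a projection *divisible* if it is a sum of orthogonal projections $q_0,\dots,q_n$ with $q_0\precsim q_1\sim\dots\sim q_n$. The following are divisible:

- a sum of at least $n^2$ orthogonal equivalent projections, by division with remainder;
- a projection $q$ with $q\oplus q\precsim q$, since it contains $n$ orthogonal copies of itself;
- a finite orthogonal sum of divisible projections.

**Lemma 2.** *Every vertex projection $p_w$ is divisible.*

*Proof.* Call two finite paths *parallel* if they have the same range and the same source. Call a path *thin* if fewer than $n^2$ paths are parallel to it. Prefixes of thin paths are thin.

We claim that every infinite path $x$ has a prefix that is not thin. This is clear if $x$ meets a cyclic vertex. Otherwise $x$ is simple and has a distinct detour $\nu$. The vertex $s(\nu)$ comes strictly after $r(\nu)$ on $x$, since otherwise $r(\nu)$ would be cyclic. So some prefix of $x$ is parallel to a different path. Repeating this on the remaining tail cuts $x$ into blocks, each parallel to a different path. The prefix formed by $m$ blocks then has at least $2^m$ parallel paths. These are distinct because each junction vertex is noncyclic, and so is visited only once. This proves the claim.

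By König's lemma there is an $\ell$ such that no path of length $\ell$ with range $w$ is thin. For each of these finitely many paths choose $n^2$ parallel paths, including the path itself. Let $W$ be the finite set of noncyclic vertices on the chosen paths. Starting from $p_w$, repeatedly substitute $p_\mu=\sum_{r(e)=s(\mu)}p_{\mu e}$ whenever $s(\mu)\in W$. This stops after at most $|W|$ rounds and gives
$$p_w=\sum_{\lambda\in\Lambda}p_\lambda ,$$
where $\Lambda$ is the finite set of paths with range $w$ whose last vertex is outside $W$ and whose earlier vertices are in $W$.

Let $q$ be the sum of the terms with $s(\lambda)$ cyclic. Two return paths at a cyclic vertex $c$ give $p_c\oplus p_c\precsim p_c$. Hence $q\oplus q\precsim q$.

Now let $\lambda\in\Lambda$ with $u=s(\lambda)$ noncyclic. Then $|\lambda|>\ell$, for otherwise $\lambda$ would extend to a path of length $\ell$ and $u$ would lie in $W$. Replace the first $\ell$ edges of $\lambda$ by each of the $n^2$ chosen parallel paths. If none of the resulting paths meets a cyclic vertex, they all belong to $\Lambda$. Otherwise one of them, say $\lambda'$, has a prefix in $\Lambda$ ending at a cyclic vertex, and then $p_u\sim p_{\lambda'}\le q$.

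Group the terms $p_\lambda$ according to $s(\lambda)$. Each group with at least $n^2$ terms and noncyclic $s(\lambda)$ has divisible sum. Let $q'$ be the sum of all other terms. Then $q\le q'$, and each term of $q'$ is subequivalent to $q$. Thus $q'\oplus q'\precsim q\le q'$, so $q'$ is divisible too. $\square$

## 4. Proof of (1)$\Rightarrow$(3)

Fix an integer $N\geq1$ and a finite set $V\subseteq E^0$ with the following property: each cyclic $c\in V$ has two incomparable closed paths at $c$ with all their vertices in $V$.

Any finite set can be enlarged to such a $V$. For each of its cyclic vertices, add the vertices of two return paths $\alpha,\beta$. If an added vertex splits $\alpha$, say, as $\alpha'\alpha''$, then the closed paths $\alpha''\alpha\alpha'$ and $\alpha''\beta\alpha'$ serve for it.

### The shift

Let $B\subseteq M(A)$ be the commutant of the projections $p_v$. It contains the strict sum of any bounded family $a_v\in p_vAp_v$. The formula
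$$\Phi(X)=\sum_{r(e)\in V}s_eXs_e^*$$
defines a $*$-endomorphism of $B$. For $r(e)\in V$ we have $\Phi(X)s_e=s_eX$ and $s_e^*\Phi(X)=Xs_e^*$.

The projections $P_i=\Phi^i(1)$ decrease, with $P_0=1$ and $P_1=\sum_{v\in V}p_v$. For $i\ge1$ we have $P_i=\sum_{\mu\in L_i}p_\mu$, where $L_i$ is the set of paths $\mu$ of length $i$ with $r(\mu_1),\dots,r(\mu_i)\in V$.

For $X\in B$ put $\Delta(X)=P_1X-\Phi(X)$. Then
$$Xs_e-s_eX=\Delta(X)s_e,\qquad s_e^*X-Xs_e^*=s_e^*\Delta(X)\qquad\text{for } r(e)\in V. \tag{4.1}$$
So we look for elements of $B$ on which $\Delta$ is small.

### Paths that leave $V$ early

Apply Lemma 2 at each $w\notin V$ and take strict sums. This gives partial isometries $y_0,\dots,y_n\in(1-P_1)B(1-P_1)$ with orthogonal ranges and
$$\sum_{j=0}^ny_jy_j^*=1-P_1,\qquad y_0^*y_0\le y_1^*y_1=\dots=y_n^*y_n .$$
With $f(i)=\min(1,\,2-i/N)$, define
$$Y_j=\sum_{i=0}^{2N-1}f(i)\,\Phi^i(y_j)\qquad(0\le j\le n). \tag{4.2}$$
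The $i$th term lies in the corner cut down by $P_i-P_{i+1}$, and these corners are orthogonal. So the $Y_j$ are contractions, they inherit from the $y_j$ their part of relations (a) and (b), and
$$P_{2N}Y_j=0,\qquad \sum_{j=0}^nY_jY_j^*=\sum_{i=0}^{2N-1}f(i)^2(P_i-P_{i+1})\ge1-P_N. \tag{4.3}$$
Since $P_1y_j=0$ and $f(2N)=0$,
$$\Delta(Y_j)=\sum_{i=1}^{2N}\big(f(i)-f(i-1)\big)\Phi^i(y_j),\qquad\text{so}\qquad\|\Delta(Y_j)\|\le 1/N .$$

### Paths that stay in $V$

Let $C$ be the set of cyclic vertices in $V$. Let $\Omega$ be the finite set of paths $\mu$ with $0\le|\mu|<N$, with all vertices in $V$, and with $s(\mu)\in C$.

For $c\in C$, the two incomparable closed paths at $c$ have uncountably many distinct infinite concatenations. Only countably many infinite paths are eventually periodic or share a tail with a given path. So we can choose such concatenations $x_{c,j}$, for $c\in C$ and $1\le j\le n$, so that none is eventually periodic and no two share a tail.

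The finitely many paths $\mu x_{s(\mu),j}$, for $\mu\in\Omega$ and $1\le j\le n$, are then distinct. Truncate each $x_{c,j}$ to a closed path $\omega_{c,j}$ of length at least $2N$, so long that *the paths $\mu\omega_{s(\mu),j}$ are pairwise incomparable.*

Put $t_j=\sum_{c\in C}s_{\omega_{c,j}}\in B$ and define
$$T_j=\frac1{\sqrt N}\sum_{i=0}^{N-1}\Phi^i(t_j)=\frac1{\sqrt N}\sum_{\mu\in\Omega}s_{\mu\omega_{s(\mu),j}}\,s_\mu^*\qquad(1\le j\le n). \tag{4.4}$$
If $C$ is empty, these sums are zero. By incomparability, $T_j^*T_k=0$ for $j\ne k$, and
$$T_j^*T_j=\frac1N\sum_{\mu\in\Omega}p_\mu .$$
This does not depend on $j$. Grouping by $|\mu|$ shows that it is an average of $N$ projections, so $T_j$ is a contraction.

Each $\mu\omega_{s(\mu),j}$ has a prefix in $L_{2N}$. Each $\lambda\in L_N$ has at least $N-|V|$ prefixes in $\Omega$, because it visits each noncyclic vertex at most once. These two observations give
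$$P_{2N}T_j=T_j,\qquad T_j^*T_j\ge\big(1-|V|/N\big)P_N. \tag{4.5}$$
Finally, $P_1T_j=T_j$ and $\|t_j\|\le1$, and the first sum in (4.4) telescopes:
$$\Delta(T_j)=\frac{t_j-\Phi^N(t_j)}{\sqrt N},\qquad\text{so}\qquad\|\Delta(T_j)\|\le 2/\sqrt N .$$

### Conclusion

By (4.3) and (4.5), $Y_j^*T_k=0$ for all $j,k$, and
$$\sum_{j=0}^nY_jY_j^*+T_1^*T_1\ge1-|V|/N .$$
So (a) and (b) hold exactly, and (c) holds up to $|V|/N$.

Carry out the construction for an increasing sequence of sets $V_m$ with union $E^0$, and integers $N_m\to\infty$ with $|V_m|/N_m\to0$. The resulting sequences of contractions commute with every $p_v$. By (4.1) they commute asymptotically with every $s_e$ and $s_e^*$. They therefore define elements of $F$ satisfying (a), (b) and (c). Lemma 1 gives $A\cong A\otimes\mathcal Z$. $\square$

## 5. The remaining implications

**(3)$\Rightarrow$(2).** $\mathcal Z$-stability passes to ideals and quotients [TW07, §3]. But $\mathcal K(\mathcal H)$ is not $\mathcal Z$-stable: its corners by projections are finite-dimensional, while $\mathcal K(\mathcal H)\otimes\mathcal Z$ has $\mathcal Z$ as such a corner.

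**(2)$\Rightarrow$(1).** Suppose (1) fails. Then there is a path $x\in E^{\le\infty}$, with range $v$ say, of one of two kinds:

- (i) $x$ is simple and has no distinct detour;
- (ii) $x=\alpha\alpha\cdots$, where $\alpha$ is the only return path at $v$.

Let $[x]$ be the set of paths $\mu x'$, where $x'$ is a tail of $x$ and $\mu$ is a finite path with $s(\mu)=r(x')$. We claim that $x$ is the only element of $[x]$ with range $v$.

In case (i), if $r(\mu)=v$ then $\mu$ has both ends on $x$, so it uses only edges of $x$. As $x$ is simple, this forces $\mu x'=x$. In case (ii), every element of $[x]$ can be written as $\mu x$. If $r(\mu)=v$, then $\mu$ is closed at $v$, so it is a power of $\alpha$ and $\mu x=x$.

For $z\in\mathbb T$, define operators on $\ell^2([x])$ as follows. Let $\pi_z(p_u)$ be the projection onto the paths with range $u$. Let $\pi_z(s_e)\delta_\xi=z\,\delta_{e\xi}$ if $r(\xi)=s(e)$, and $0$ otherwise. A path in $[x]$ whose range is not a source is uniquely of the form $e\xi$ with $\xi\in[x]$. So the defining relations hold, and $\pi_z$ is a representation of $A$.

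By the claim, $\pi_z(p_v)$ is the rank-one projection onto $\mathbb C\delta_x$. Hence $\pi_1$ maps the ideal generated by $p_v$ onto $\mathcal K\big(\overline{\pi_1(A)\delta_x}\big)$, and (2) fails.

**The last sentence of the Theorem.** Without cycles, Condition (K) is vacuous. If Condition (K) fails, take $x$ as in (ii). Then $\pi_z(s_\alpha)=z^{|\alpha|}\pi_z(p_v)\ne0$, so $s_\alpha-\zeta p_v\in\ker\pi_z$ exactly when $\zeta=z^{|\alpha|}$. Thus $A$ has infinitely many ideals. $\square$

## 6. Faurot's other two theorems

**Finite graphs** [F, Theorem B]. *For finite $E$, conditions (1)–(3) are equivalent to Condition (K) together with the absence of sources, and also to $A\cong A\otimes\mathcal O_\infty$.*

A finite graph without sources has no simple path in $E^{\le\infty}$, which gives the first equivalence. Under (1), take $V_m=E^0$ in Section 4. Then $P_N=1$, so $T_1,T_2\in F$ are isometries with orthogonal ranges. The isometries $T_1^kT_2$, for $k\ge0$, generate a unital copy of $\mathcal O_\infty$ in $F$. Since $\mathcal O_\infty$ is strongly self-absorbing, this gives $A\cong A\otimes\mathcal O_\infty$ [TW07, Theorem 2.2]. Conversely, $\mathcal O_\infty$-stability implies (3), because $\mathcal O_\infty\otimes\mathcal Z\cong\mathcal O_\infty$ [JS].

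**Pureness** [F, Theorem C]. *Conditions (1)–(3) are equivalent to $A$ being pure*, that is, to its Cuntz semigroup being almost unperforated and almost divisible.

Every $\mathcal Z$-stable algebra is pure [APTV, Proposition 5.2]. Conversely, almost divisibility passes to ideals and quotients and fails for a rank-one projection in $\mathcal K(\mathcal H)$. So pureness implies (2).
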